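\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Av}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ct}{\operatorname{ct}}
\newcommand{\oospt}{\overline{\operatorname{ospt}}}
\allowdisplaybreaks
\numberwithin{equation}{section}

\begin{document}

\title{Positive crank moments, cores and quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2013, Andrews, Chan, Kim and Osburn made two positivity conjectures about first positive crank moments. We settle both, and show that the crank dominates $m$ times the $m$th residual crank in the convex order, the excess being carried by $m$-cores. This gives sharp inequalities for all positive moments. Using a Kakeya-type estimate, we also prove that counting functions attached to $m$-quotients, modular or not, are non-zero modulo a prime for at least $X^{1-\varepsilon}$ integers $n\leq X$. This holds for all $m\leq X$ outside a set whose size is bounded essentially optimally.
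\end{abstract}

\maketitle

\section{Introduction}

A partition $\la$ of $n$ is a list $\la_1\geq\la_2\geq\cdots$ of positive integers, called parts, with sum $|\la|=n$. Dyson's rank \cite{dyson} is $\la_1$ minus the number of parts. The crank of Andrews and Garvan \cite{ag} is $\la_1$ if there are no ones. If there are $\omega>0$ ones, it is the number of parts exceeding $\omega$, minus $\omega$. For example, the partitions
\begin{equation*}
5,\ 4+1,\ 3+2,\ 3+1+1,\ 2+2+1,\ 2+1+1+1,\ 1+1+1+1+1
\end{equation*}
have cranks $5,0,3,-1,1,-3,-5$. Write $(a)_\infty=(a;q)_\infty=\prod_{n\geq0}(1-aq^n)$ and define $M(s,n)$ by
\begin{equation}\label{crank}
C(z,q):=\sum_{n\geq0}\sum_{s\in\Z}M(s,n)z^sq^n=\frac{(q)_\infty}{(zq)_\infty(q/z)_\infty}.
\end{equation}
For $n\neq1$, this is the number of partitions of $n$ with crank $s$ \cite{ag}.

Moments of the two statistics were introduced by Atkin and Garvan \cite{atg}, and Garvan \cite{gar2} showed that each even crank moment exceeds the corresponding rank moment. Andrews, Chan and Kim \cite{ack} extended this inequality to the positive moments
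\begin{equation*}
M_k^+(n):=\sum_{s\geq1}s^kM(s,n)
\end{equation*}
and their rank analogues. Chen, Ji and Zang \cite{cjz} later compared the tails of the two distributions. Tails and first moments of the crank are governed by the series
\begin{equation*}
f_j(q):=\sum_{n\geq1}(-1)^{n+1}q^{n(n-1)/2+jn},\qquad h(q):=\sum_{j\geq1}f_j(q)=\sum_{n\geq1}\frac{(-1)^{n+1}q^{n(n+1)/2}}{1-q^n}.
\end{equation*}
Namely, for $j\geq1$ we have \cite{gar0}
\begin{equation}\label{tail}
\sum_{n\geq0}\sum_{s\geq j}M(s,n)q^n=\frac{f_j(q)}{(q)_\infty}.
\end{equation}

An overpartition is a pair consisting of a partition into distinct parts, which are written with an overline, and an ordinary partition. Andrews, Chan, Kim and Osburn \cite{acko} expressed the difference $\oospt(n)$ of the first positive crank and rank moments for overpartitions as
\begin{equation}\label{oospt}
\sum_{n\geq1}\oospt(n)q^n=\frac{(-q)_\infty}{(q)_\infty}\bigl(h(q)-2h(q^2)\bigr)
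\end{equation}
and proved that $\oospt(n)>0$. They went on to conjecture that, for $m\geq3$, every positive power of $q$ has a positive coefficient in
\begin{equation}\label{conj1}
\frac{h(q)-mh(q^m)}{(q)_\infty}.
\end{equation}
They also conjectured that $A_j(n)\geq B_j(n)$ for all $j,n\geq1$. Here $A_j(n)$ and $B_j(n)$ count certain odd and even strings in the overpartitions of $n$, and
\begin{equation}\label{conj2}
\sum_{n\geq1}\bigl(A_j(n)-B_j(n)\bigr)q^n=\frac{(-q)_\infty}{(q)_\infty}\bigl(f_{2j-1}(q)+f_{2j}(q)-2f_j(q^2)\bigr).
\end{equation}
Kim, Kim and Seo \cite{kks} confirmed both statements for sufficiently large $n$, with $m$ and $j$ fixed. Xiong \cite{xiong} proved the first when $m$ is a power of $2$.

Our aim is to identify the structure behind these conjectures. The $m$th residual crank is obtained by keeping the non-overlined parts divisible by $m$, dividing them by $m$ and taking the crank \cite{blo,ams}. For ordinary partitions, its counts $M[m](s,n)$ are defined by
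\begin{equation}\label{residual}
\sum_{n\geq0}\sum_{s\in\Z}M[m](s,n)z^sq^n=\frac{(q^m;q^m)_\infty}{(q)_\infty}\,C(z,q^m).
\end{equation}
We write $M[m]_k^+(n)$ for its positive moments. A bar denotes the overpartition version, in which the generating function is multiplied by $(-q)_\infty$. By \eqref{tail}, the coefficient of $q^n$ in \eqref{conj1} is $M_1^+(n)-mM[m]_1^+(n)$. Al-Saedi, Morrill and Swisher \cite{ams} showed that $\overline{M[m]}_k^+(n)$ is non-increasing in $m$, and so $\overline{M}_k^+(n)\geq\overline{M[m]}_k^+(n)$. Our main inequality gains a factor $m^k$ here.

\begin{thm}\label{main}
Let $m\geq2$ and $n\geq1$. For every convex function $\phi:\Z\to\mathbb{R}$, we have
\begin{equation}\label{convex}
\sum_{s\in\Z}\phi(s)M(s,n)\geq\sum_{s\in\Z}\phi(ms)M[m](s,n).
\end{equation}
Moreover, for all $k\geq1$,
\begin{equation}\label{moments}
M_k^+(n)\geq m^kM[m]_k^+(n)\qquad\text{and}\qquad\overline{M}_k^+(n)>m^k\,\overline{M[m]}_k^+(n).
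\end{equation}
The first of these is an equality exactly when $(m,n)$ is $(2,2)$, $(2,4)$ or $(3,3)$. Neither remains true for all $n$ if $m^k$ is replaced by a larger constant.
\end{thm}

The case $k=1$, $m=2$ contains the theorem of \cite{acko}. The case $k=1$, $m\geq3$ proves the conjecture on \eqref{conj1} with one necessary correction: the coefficient of $q^3$ vanishes when $m=3$, as can already be seen in the expansions listed in \cite{xiong}. The second conjecture is a special case of the following comparison of tails.

\begin{thm}\label{tails}
Let $j\geq1$ and $0\leq i<m$. If $m\geq3$, then
\begin{equation}\label{tailseries}
\frac{f_{mj-i}(q)+f_{mj-m+1+i}(q)-2f_j(q^m)}{(q)_\infty}
\end{equation}
has non-negative coefficients. If $m=2$, the same holds after multiplication by $(-q^2;q^2)_\infty$. In particular, $A_j(n)\geq B_j(n)$ for all $j,n\geq1$.
\end{thm}

Both proofs split a partition into its $m$-core and its $m$-quotient, which is an $m$-tuple of partitions. Counting functions for such tuples have the shape
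\begin{equation}\label{am}
\sum_{n\geq0}a_m(n)q^n=\frac{F(q)}{(q)_\infty^m},
\end{equation}
and our last result concerns their arithmetic. The choice $F=1$ gives the number $p_m(n)$ of $m$-tuples of total size $n$. For odd $m$, this is conjectured to be odd half of the time \cite{ps,jkz}. Wang \cite{wang} recently proved that $p_1(n)$ takes each parity $\gg X^{3/4}/(\log X\log\log X)$ times for $n\leq X$; see also \cite{multi} for multipartitions. The choice $F=h(q)/q$ gives, up to a shift, the first positive crank moment of one component. We need no modularity assumption on $F$.

\begin{thm}\label{arith}
For each prime $\ell$ there is a constant $C$ with the following property. Let $F\in\Z[[q]]$ with $\ell\nmid F(0)$, and let $X\geq16$ and $Y\geq1$. Then there are at most
\begin{equation*}
Y\exp\bigl(C(\log\log X)^2\bigr)
\end{equation*}
integers $1\leq m\leq X$ for which $\#\{0\leq n\leq X:\ell\nmid a_m(n)\}\leq Y$.
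\end{thm}

This is optimal up to the exponential factor, which is $X^{o(1)}$. Indeed, if $F=1$ and $\ell^j\mid m$, then \eqref{am} is congruent modulo $\ell$ to a series in $q^{\ell^j}$.

Theorems \ref{main} and \ref{tails} are proved in Section 2, and Section 3 explains what the differences of moments count. Section 4, which can be read on its own, contains the proof of Theorem \ref{arith}. Section 5 records what is left open.

\section{The proofs of Theorems \ref{main} and \ref{tails}}

Extend a partition $\la$ by zeros and put
\begin{equation*}
S(\la):=\{\la_r-r:r\geq1\}\subset\Z.
\end{equation*}
If $\la'$ is the conjugate partition, then $x\in S(\la)$ if and only if $-1-x\notin S(\la')$. The content $\ct(u)$ of a cell $u$ of the Young diagram is its column index minus its row index. Let $d_x(\la)$ be the number of cells of content $x$. Adding such a cell replaces $x-1$ by $x$ in $S(\la)$, and so
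\begin{equation}\label{content}
\one[x\in S(\la)]=\one[x<0]+d_x(\la)-d_{x+1}(\la),
\end{equation}
where $\one[\cdot]$ is $1$ if its argument holds and $0$ otherwise.

The first lemma is a form of the one-point formula of Bloch and Okounkov \cite{bo}. For closely related statements on Frobenius symbols, see \cite{hsy}.

\begin{lem}\label{occupy}
For $x\in\Z$ and $n\geq0$, the number of partitions $\la$ of $n$ with $x\in S(\la)$ is $\sum_{s>x}M(s,n)$.
\end{lem}

\begin{proof}
Suppose that $x\geq0$. The non-negative elements of $S(\la)$ form the top row of the Frobenius symbol of $\la$. The required generating function is therefore the constant term in $z$ of
\begin{equation*}
(-zq)_\infty(-1/z)_\infty\frac{zq^{x+1}}{1+zq^{x+1}}
=\frac1{(q)_\infty}\sum_{r\in\Z}z^{-r}q^{r(r-1)/2}\sum_{n\geq1}(-1)^{n+1}z^nq^{(x+1)n},
\end{equation*}
where we used Jacobi's triple product. This constant term is $f_{x+1}(q)/(q)_\infty$, and \eqref{tail} applies. The case $x<0$ follows by conjugation, as $M(-s,n)=M(s,n)$ and $\sum_sM(s,n)$ is the number of partitions of $n$.
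\end{proof}

Fix $m\geq2$. We use the Littlewood decomposition in the following form \cite[Section 2.7]{jk}, \cite{gks}. The equation
\begin{equation}\label{little}
S(\la)=\bigcup_{i=0}^{m-1}\bigl\{m(y+c_i)+i:y\in S(\la^{(i)})\bigr\}
\end{equation}
defines a bijection between partitions $\la$ and pairs made up of a vector $(c_0,\ldots,c_{m-1})\in\Z^m$ with sum zero and an $m$-tuple of partitions $(\la^{(0)},\ldots,\la^{(m-1)})$, the $m$-quotient. The $m$-core $\ka=\ka(\la)$ is the partition with the same vector and empty quotient. The $m$-cores are the partitions with no hook length divisible by $m$, and
\begin{equation*}
|\la|=|\ka|+m\sum_i|\la^{(i)}|.
\end{equation*}
Note that
\begin{equation}\label{coreset}
mj+i\in S(\ka)\iff j<c_i\qquad(j\in\Z,\ 0\leq i<m).
\end{equation}
Hence the conjugate $\ka'$ is the $m$-core with vector $(-c_{m-1},\ldots,-c_0)$.

Define $b(\la)$ to be the number of parts of $\la^{(0)}$ minus the number of parts of $\la^{(1)}$. For $m=2$, this is the $2$-quotient rank of Berkovich and Garvan \cite{bg1}. With $t=q^m$, the generating function for $m$-quotients according to $b$ is
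\begin{equation}\label{birank}
\frac{1}{(t;t)_\infty^{m-2}(zt;t)_\infty(t/z;t)_\infty}=\frac{C(z,t)}{(t;t)_\infty^{m-1}}.
\end{equation}
The generating function for $m$-cores is $(t;t)_\infty^m/(q)_\infty$. Multiplying by it and comparing with \eqref{residual} gives
\begin{equation}\label{bres}
M[m](s,n)=\#\{\la\vdash n:b(\la)=s\}.
\end{equation}

We write $\delta^2\phi(y)=\phi(y+1)-2\phi(y)+\phi(y-1)$.

\begin{prop}\label{key}
For $n\geq0$, $j\in\Z$ and $0\leq i<m$, we have
\begin{equation}\label{keytail}
\sum_{s>mj+i}M(s,n)=\#\{\la\vdash n:b(\la)+c_i(\la)>j\}.
\end{equation}
For every function $\phi$ on $\Z$, we have
\begin{equation}\label{keyphi}
\sum_s\phi(s)M(s,n)-\sum_s\phi(ms)M[m](s,n)=\sum_{\la\vdash n}\ \sum_{u\in\ka(\la)}\delta^2\phi\bigl(mb(\la)+\ct(u)\bigr).
\end{equation}
\end{prop}

\begin{proof}
Fix the core. By \eqref{little}, $mj+i\in S(\la)$ if and only if $j-c_i\in S(\la^{(i)})$. By Lemma \ref{occupy} applied to $\la^{(i)}$, the quotients with this property are generated by the sum of the coefficients of $z^s$, $s>j-c_i$, on the right side of \eqref{birank}. On the left side, the same sum generates the quotients with $b>j-c_i$. Summing over cores and applying Lemma \ref{occupy} to $\la$ proves \eqref{keytail}.

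Put $x=mj+i$. By \eqref{coreset}, the condition in \eqref{keytail} says that $x-mb(\la)\in S(\ka(\la))$. We insert \eqref{content} and subtract the case $x=s$ from the case $x=s-1$ to obtain
\begin{equation*}
M(s,n)=\sum_{\la\vdash n}\Bigl(\one[y=0]+d_{y-1}(\ka)-2d_y(\ka)+d_{y+1}(\ka)\Bigr),
\end{equation*}
where $y=s-mb(\la)$ and $\ka=\ka(\la)$. Now multiply by $\phi(s)$, sum over $s$ and use \eqref{bres}.
\end{proof}

For $\phi(s)=z^s$, the generating function form of \eqref{keyphi} can be rearranged into a theta function identity that Berkovich and Garvan \cite{bg2} found in their work on Saito's conjecture. What we add is its reading as a comparison between two crank distributions.

\begin{proof}[Proof of Theorem \ref{main}]
If $\phi$ is convex, then each term on the right side of \eqref{keyphi} is non-negative. This proves \eqref{convex}. The choice $\phi(s)=\max(s,0)^k$ gives the first inequality in \eqref{moments}.

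For this $\phi$ we have $\delta^2\phi(0)=1$. The inequality is therefore strict whenever some $\la\vdash n$ has a cell of content $-mb(\la)$ in its core. In particular, it is strict if some $\la\vdash n$ has a non-empty core and $b(\la)=0$.

Let $m\geq3$. Quotients with $b=0$ exist in every size, as we may take all components other than $\la^{(2)}$ to be empty. So we only need a non-empty $m$-core whose size is at most $n$ and congruent to $n$ modulo $m$. If $m\nmid n$, take the single part equal to the remainder of $n$. If $m\mid n$ and $m\geq4$, take $(m-2,2)$. If $m=3$ divides $n$ and $n\geq6$, take $(4,2)$. This leaves only $(m,n)=(3,3)$.

Let $m=2$. Quotients with $b=0$ exist in every size except $1$. The cores $(1)$ and $(2,1)$ thus cover all odd $n$, and the core $(3,2,1)$ covers all even $n\geq6$ other than $8$. For $n=8$ the same core occurs with $b=\pm1$, and it has cells of content $\mp2$. This leaves $n=2$ and $n=4$.

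In the three remaining cases every partition of $n$ has empty $m$-core, so equality holds by \eqref{keyphi}. The inequality for overpartitions follows on multiplying the generating function of the difference by $(-q)_\infty$. It is strict because the difference is positive at $n=1$ and all coefficients of $(-q)_\infty$ are positive.

It remains to show that $m^k$ is optimal. Write $\sum_nM_k^+(n)q^n=h_k(q)/(q)_\infty$, so that $\sum_nM[m]_k^+(n)q^n=h_k(q^m)/(q)_\infty$. For $q=e^{-\epsilon}$, the product $(q)_\infty C(z,q)$ is the probability generating function of an integer-valued random variable $\xi$, and $h_k(q)$ is the expectation of $\max(\xi,0)^k$. For real $|y|<1$, the expectation of $e^{y\epsilon\xi}$ is
\begin{equation*}
\prod_{n\geq1}\left(1-\frac{\sinh^2(\epsilon y/2)}{\sinh^2(\epsilon n/2)}\right)^{-1}\longrightarrow\frac{\pi y}{\sin\pi y}\qquad(\epsilon\to0).
\end{equation*}
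Thus $\epsilon\xi$ converges to the logistic law with bounded exponential moments, and $\epsilon^kh_k(e^{-\epsilon})$ has a positive limit. Hence $h_k(q)/h_k(q^m)\to m^k$ as $q\to1$, which rules out a larger constant in either inequality.
\end{proof}

One more lemma is needed for the tails. Call a power series in $t$ unimodal if each of its coefficients is a non-negative combination of the Laurent polynomials $\chi_r=z^{-r}+z^{-r+1}+\cdots+z^r$, $r\geq0$.

\begin{lem}\label{uni}
Put $e(t)=1$ if $m\geq3$ and $e(t)=(-t;t)_\infty$ if $m=2$. Then
\begin{equation*}
\sum_{s\in\Z}g_s(t)z^s:=\frac{e(t)}{(t;t)_\infty^{m-2}(zt;t)_\infty(t/z;t)_\infty}
\end{equation*}
is unimodal. Consequently, $g_s-g_{s'}$ has non-negative coefficients whenever $|s|\leq|s'|$.
\end{lem}

\begin{proof}
Products of unimodal series are unimodal, since $\chi_r\chi_{r'}=\chi_{|r-r'|}+\chi_{|r-r'|+1}+\cdots+\chi_{r+r'}$. Taking $x=t,t^2,\ldots$ in
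\begin{equation*}
\frac{1+x}{(1-zx)(1-x/z)}=\sum_{r\geq0}\chi_rx^r
\end{equation*}
and multiplying gives the case $m=2$. The series for $m\geq3$ is the series for $m=2$ times $(t^2;t^2)_\infty^{-1}(t;t)_\infty^{3-m}$, and this factor has non-negative coefficients.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tails}]
Let $t=q^m$ and $T_y=\sum_{s\geq y}g_s(t)$. By \eqref{tail}, \eqref{birank} and \eqref{keytail} with $j-1$ in place of $j$, we have
\begin{equation*}
\frac{e(t)f_{mj-m+1+i}(q)}{(q)_\infty}=\sum_\ka q^{|\ka|}T_{j-c_i},\qquad
\frac{e(t)f_j(q^m)}{(q)_\infty}=\sum_\ka q^{|\ka|}T_j,
\end{equation*}
where $\ka$ runs over the $m$-cores and $c_i=c_i(\ka)$. In the first equation, replace $i$ by $m-1-i$ and $\ka$ by $\ka'$. This yields
\begin{equation*}
\frac{e(t)f_{mj-i}(q)}{(q)_\infty}=\sum_\ka q^{|\ka|}T_{j+c_i}.
\end{equation*}
Hence $e(t)$ times \eqref{tailseries} equals
\begin{equation*}
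\sum_\ka q^{|\ka|}\bigl(T_{j-c_i}+T_{j+c_i}-2T_j\bigr)=\sum_\ka q^{|\ka|}\sum_{r=1}^{|c_i|}\bigl(g_{j-r}(t)-g_{j+r-1}(t)\bigr).
\end{equation*}
As $|j-r|\leq j+r-1$ for $j,r\geq1$, Lemma \ref{uni} shows that the coefficients are non-negative. When $m=2$, a further multiplication by $(-q;q^2)_\infty$ produces \eqref{conj2}.
\end{proof}

Theorem \ref{tails} also applies to Garvan's $r$-ranks \cite{gar1}, of which Dyson's rank is the case $r=2$. In that case the following inequality is known for every $s\geq1$ \cite{cjz}.

\begin{cor}\label{rrank}
Let $r\geq2$, and let $s\geq1$ satisfy $s\equiv r\pmod{2r-1}$. For every $n$, at least as many partitions of $n$ have crank $\geq s$ as have $r$-rank $\geq s$.
\end{cor}

\begin{proof}
Put $m=2r-1$ and write $s=mj-r+1$ with $j\geq1$. By \cite{gar1}, the partitions of $r$-rank $\geq s$ are generated by
\begin{equation*}
\frac1{(q)_\infty}\sum_{n\geq1}(-1)^{n+1}q^{n(mn-1)/2+sn}=\frac{f_j(q^m)}{(q)_\infty}.
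\end{equation*}
Now take $i=r-1$ in Theorem \ref{tails}.
\end{proof}

\section{A combinatorial interpretation}

In \cite{acko}, $\oospt(n)$ is described as a difference between numbers of odd and even strings, and \cite{kks} treats the coefficients of \eqref{conj1} in a similar way. Garvan and Jennings-Shaffer \cite{gjs} identified $\oospt(n)$ with a coefficient of their spt-crank. Proposition \ref{key} gives a description without signs for every $m$.

\begin{thm}\label{combo}
For $m\geq2$, the coefficient of $q^n$ in \eqref{conj1} is the number of pairs $(\la,u)$ such that $\la\vdash n$ and $u$ is a cell of content $-mb(\la)$ in the $m$-core of $\la$. In particular,
\begin{equation*}
\oospt(n)=\sum\max\bigl(0,\lceil r/2\rceil-|b(\la)|\bigr).
\end{equation*}
Here the sum is over the overpartitions of $n$, $\la$ consists of the non-overlined parts, $r$ is the number of parts of its $2$-core, and $b$ is taken with $m=2$.
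\end{thm}

\begin{proof}
Take $\phi(s)=\max(s,0)$ in \eqref{keyphi}, so that $\delta^2\phi(y)=\one[y=0]$. The $2$-cores are the staircases $(r,r-1,\ldots,1)$, and such a staircase has $\max(0,\lceil r/2\rceil-|b|)$ cells of content $-2b$. The second claim now follows from \eqref{oospt}.
\end{proof}

Table \ref{five} shows the case $m=2$, $n=5$. The only partitions of size at most $5$ that contribute are $1$, $2+1$ and $3+1+1$, each with a single cell. Thus $\oospt(5)=4$ counts
\begin{equation*}
\overline4+1,\qquad\overline3+\overline1+1,\qquad\overline2+2+1,\qquad3+1+1.
\end{equation*}

\begin{table}[t]
\begin{center}
\begin{tabular}{c|c|c|c|c}
$\la$ & $2$-core & $2$-quotient & $b(\la)$ & Cells of content $-2b(\la)$\\ \hline
$5$ & $1$ & $(2,\ \varnothing)$ & $1$ & $0$\\
$4+1$ & $2+1$ & $(\varnothing,\ 1)$ & $-1$ & $0$\\
$3+2$ & $1$ & $(1+1,\ \varnothing)$ & $2$ & $0$\\
$3+1+1$ & $1$ & $(1,\ 1)$ & $0$ & $1$\\
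$2+2+1$ & $1$ & $(\varnothing,\ 2)$ & $-1$ & $0$\\
$2+1+1+1$ & $2+1$ & $(1,\ \varnothing)$ & $1$ & $0$\\
$1+1+1+1+1$ & $1$ & $(\varnothing,\ 1+1)$ & $-2$ & $0$
\end{tabular}
\end{center}
\caption{Cores and quotients of the partitions of $5$.}\label{five}
\end{table}

Two further readings are available. By Lemma \ref{occupy}, $M_1^+(n)$ is the sum of the Durfee square sides $d_0(\la)$ over $\la\vdash n$, while $mM[m]_1^+(n)$ is the corresponding sum of $\sum_id_0(\la^{(i)})$. So on average the side of the Durfee square of $\la$ is at least the sum of the sides in its quotient. The partition $3+1+1$ shows that this can fail for an individual $\la$. Next, the choice $\phi(s)=s^2/2$ in \eqref{keyphi} gives
\begin{equation*}
M_2^+(n)-m^2M[m]_2^+(n)=\sum_{\la\vdash n}|\ka(\la)|.
\end{equation*}
The total size of the cores therefore plays the role that the smallest parts function plays in the comparison of crank and rank.

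\section{The proof of Theorem \ref{arith}}

We will show that the pairs $(n,t)$ for which $F(q)(q)_\infty^t$ has an early non-zero coefficient in the residue class of $n$ form a set containing lines of many different slopes. Such a set must be large.

Fix the prime $\ell$. Let $E$ be the image of $(q)_\infty$ in $K=\mathbb{F}_\ell((q))$, and let $\ord$ be the order at $q=0$, with $\ord0=\infty$. For a series $V$, let $\pi_n^wV$ be the sum of those terms whose exponent is congruent to $n$ modulo $w$. If $w$ is a power of $\ell$ and $V\in K$, put
\begin{equation*}
\nu_w^V(n,t):=\ord\pi_n^w(E^tV).
\end{equation*}
This depends only on $n$ and $t$ modulo $w$, because $E^w=E(q^w)$. The symbol $\Av$ denotes the average over residue classes.

Write $24=Lg$, where $L$ is a power of $\ell$ and $\ell\nmid g$. Let $w=\ell^i$ with $i\geq1$, and represent each class $t$ modulo $w$ by an integer $g\tau$ with $1\leq\tau\leq w$. Let $\mathcal{A}$ be the matrix over $\mathbb{F}_\ell[[q]]$ with rows indexed by $(n,t)\in(\Z/w\Z)^2$, columns indexed by $j\in\Z/w\Z$, and entries $\pi_{n-j}^w(E^t)$. Then
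\begin{equation}\label{rows}
\pi_n^w(E^tV)=\sum_j\mathcal{A}_{(n,t),j}\,\pi_j^wV.
\end{equation}

We use two facts about a holomorphic modular form $G\in\Z[[q]]$ of integral weight $k\geq2$ on $\Gamma_1(N)$. First, if $G\not\equiv0\pmod\ell$, then its reduction has order at most $k[\mathrm{SL}_2(\Z):\Gamma_1(N)]/12\leq kN^2/12$ \cite{sturm}. Second, $G|_k\gamma\in\Z[[q]]$ for every $\gamma\in\Gamma_0(N)$ \cite[VII.3.12]{dr}, \cite[Section 12.3]{di}. The idea of using the latter to move congruences between residue classes goes back to Radu \cite{radu}.

\begin{lem}\label{minors}
Every non-zero $w\times w$ minor of $\mathcal{A}$ has order at most $w^{15}$. Moreover, suppose that the rows indexed by a set $Z$ have rank less than $w$. Let $s$ be a multiple of $\ell$ and put $u=1+24s$. Then the rows indexed by
\begin{equation*}
Z_s:=\{(n,t):(un+st,t)\in Z\}
\end{equation*}
also have rank less than $w$.
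\end{lem}

\begin{proof}
Let $W=Lw$ and $\Delta=q(q)_\infty^{24}$, where $q=e^{2\pi\sqrt{-1}z}$. With $\zeta=e^{2\pi\sqrt{-1}/W}$, we have
\begin{equation*}
\pi_x^W\Delta^\tau=\frac1W\sum_{y\bmod W}\zeta^{-xy}\Delta^\tau(z+y/W).
\end{equation*}
For $\gamma=\left(\begin{smallmatrix}a&*\\c&d\end{smallmatrix}\right)\in\Gamma_0(W^2)$, the matrix
$\left(\begin{smallmatrix}1&y/W\\0&1\end{smallmatrix}\right)\gamma\left(\begin{smallmatrix}1&-yd^2/W\\0&1\end{smallmatrix}\right)$
lies in $\mathrm{SL}_2(\Z)$. As $ad\equiv1\pmod W$, it follows that
\begin{equation}\label{diamond}
(\pi_x^W\Delta^\tau)|_{12\tau}\gamma=\pi_{a^2x}^W\Delta^\tau.
\end{equation}
In particular, $\pi_x^W\Delta^\tau$ is a holomorphic modular form of weight $12\tau$ on $\Gamma_1(W^2)$.

Let $\mu(q)$ be the minor of $\mathcal{A}$ on the rows $(n_r,g\tau_r)$, $1\leq r\leq w$, and put
\begin{equation*}
D:=\det\Bigl(\pi^W_{L(n_r-j)+\tau_r}\Delta^{\tau_r}\Bigr)_{r,j}\in\Z[[q]].
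\end{equation*}
Since $\Delta\equiv qE(q^L)^g\pmod\ell$, we have
\begin{equation*}
D\equiv q^{\tau_1+\cdots+\tau_w}\mu(q^L)\pmod\ell.
\end{equation*}
The form $D$ has weight at most $12w^2$ on $\Gamma_1(W^2)$. If $\mu\neq0$, Sturm's bound therefore gives
\begin{equation*}
\ord\mu\leq w^2W^4/L=L^3w^6\leq2^9w^6\leq w^{15}.
\end{equation*}

Now take any $w$ rows $(n_r^*,g\tau_r)$ in $Z_s$, and let $D^*$ be the associated form. Let $D$ be the form associated with the rows $(n_r,g\tau_r)\in Z$, where $n_r=un_r^*+sg\tau_r$. By hypothesis, $D\equiv0\pmod\ell$. Since $u\equiv1$ modulo both $\ell$ and $8$, there is a $\gamma\in\Gamma_0(W^2)$ with $a^2u\equiv1\pmod W$. From $Ln_r+\tau_r=u(Ln_r^*+\tau_r)$ we get
\begin{equation*}
a^2\bigl(L(n_r-j)+\tau_r\bigr)\equiv L(n_r^*-a^2j)+\tau_r\pmod W.
\end{equation*}
The map $j\mapsto a^2j$ permutes the columns, so $D|\gamma=\pm D^*$ by \eqref{diamond}. The second fact above, applied to $D/\ell$, shows that $D^*\equiv0\pmod\ell$. Thus all $w\times w$ minors on $Z_s$ vanish.
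\end{proof}

The last step of the next proof is C\'ordoba's argument for planar Kakeya sets \cite{cordoba}; see \cite{dh} for the setting of local rings.

\begin{lem}\label{kakeya}
Let $0\neq V\in K$ and $w=\ell^i$ with $i\geq1$. For every function $\beta:\Z/w\Z\to[0,\infty)$, we have
\begin{equation*}
\Av_{n,t}\,\beta(t)^2\,\one\bigl[\nu_w^V(n,t)\leq\ord V+w^{15}\bigr]\geq\frac{(\Av_t\,\beta(t))^2}{\ell i}.
\end{equation*}
\end{lem}

\begin{proof}
Let $Z$ be the set of $(n,t)$ with $\nu_w^V(n,t)>\ord V+w^{15}$. If the rows in $Z$ had rank $w$, then \eqref{rows}, Cramer's rule and Lemma \ref{minors} would give $\ord\pi_j^wV>\ord V$ for every $j$, which is absurd. So their rank is less than $w$.

Let $s$ be a multiple of $\ell$ with $0\leq s<w$. By Lemma \ref{minors}, the rows in $Z_s$ annihilate a non-zero vector $(v_j)\in K^w$. Choose $j_0$ with $\ord v_{j_0}$ minimal. In the row $(j_0,t)$, the entry in column $j_0$ has order $0$ and every other entry has positive order. This row cannot annihilate $(v_j)$, and so $(j_0,t)\notin Z_s$ for all $t$. Hence, for some $x_s$, the complement of $Z$ contains the whole line
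\begin{equation*}
\{(x_s+st,t):t\in\Z/w\Z\}.
\end{equation*}

Put $\rho(n,t)=w\,\Av_s\one[n\equiv x_s+st \pmod w]$, the average being over these $w/\ell$ slopes. Then $\rho$ vanishes on $Z$, and $\Av_n\rho(n,t)=1$ for every $t$. Two lines of slopes $s$ and $s'$ have at most $\gcd(s-s',w)$ common points. For $1\leq v\leq i$, the proportion of pairs with $\ell^v\mid s-s'$ is $\ell^{1-v}$. Therefore
\begin{equation*}
\Av_{n,t}\,\rho^2\leq\Av_{s,s'}\gcd(s-s',w)\leq\sum_{v=1}^i\ell^v\ell^{1-v}=\ell i.
\end{equation*}
By the Cauchy--Schwarz inequality,
\begin{equation*}
(\Av_t\,\beta)^2=(\Av_{n,t}\,\rho\beta)^2\leq\ell i\;\Av_{n,t}\,\beta(t)^2\,\one[(n,t)\notin Z].\qedhere
\end{equation*}
\end{proof}

The loss $w^{15}$ is too large for one application of Lemma \ref{kakeya} to be useful. As the lemma holds for every $V$, however, we can apply it to successively shorter blocks of base $\ell$ digits.

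\begin{proof}[Proof of Theorem \ref{arith}]
By enlarging $C$, we may assume that $X\geq\ell^{18}$. Define $k\geq1$ by $\ell^{k+17}\leq X<\ell^{k+18}$. Starting from $k_0=0$, put
\begin{equation*}
i_r=\left\lceil\frac{k-k_{r-1}}{30}\right\rceil,\qquad k_r=k_{r-1}+i_r,
\end{equation*}
until $k_R=k$. Each step multiplies $k-k_r$ by at most $29/30$, so $R\leq1+30\log k$. Let $N_0=0$ and $N_r=N_{r-1}+\ell^{k_{r-1}+15i_r}$. The numbers $k-k_{r-1}$ are distinct positive integers, whence
\begin{equation}\label{NR}
N_R\leq\sum_{r=1}^R\ell^{k+15-(k-k_{r-1})/2}\leq3\ell^{k+15}\leq X.
\end{equation}

Let $\mathcal{M}$ be the set of $m$ to be bounded. For $t$ modulo $\ell^k$, let $\beta(t)$ be the number of $m\in\mathcal{M}$ with $m\equiv-t\pmod{\ell^k}$, so that $\beta(t)\leq\ell^{18}$. Let $\beta_r(t)$ be the average of $\beta$ over the class of $t$ modulo $\ell^{k_r}$. Regarding $F$ as an element of $K$, set
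\begin{equation*}
\Sigma_r:=\Av_{n,t}\,\beta_r(t)^2\,\one\bigl[\nu^F_{\ell^{k_r}}(n,t)\leq N_r\bigr].
\end{equation*}
As $\ord F=0$, we have $\Sigma_0=\ell^{-2k}|\mathcal{M}|^2$.

We claim that $\Sigma_r\geq\Sigma_{r-1}/(\ell i_r)$. Put $w_0=\ell^{k_{r-1}}$ and $w=\ell^{i_r}$. Fix $0\leq n_0,t_0<w_0$ with $\nu_{w_0}^F(n_0,t_0)\leq N_{r-1}$, and write
\begin{equation*}
\pi_{n_0}^{w_0}(E^{t_0}F)=q^{n_0}V(q^{w_0}).
\end{equation*}
Then $V\neq0$ and $n_0+w_0\ord V\leq N_{r-1}$. Since $E^{w_0t}=E(q^{w_0})^t$, we also have
\begin{equation*}
\nu^F_{w_0w}(n_0+w_0n,\ t_0+w_0t)=n_0+w_0\,\nu_w^V(n,t).
\end{equation*}
This is at most $N_r$ whenever $\nu_w^V(n,t)\leq\ord V+w^{15}$. Apply Lemma \ref{kakeya} to $V$ and the function $t\mapsto\beta_r(t_0+w_0t)$, whose average is $\beta_{r-1}(t_0)$. Summing over $(n_0,t_0)$ proves the claim. It follows that
\begin{equation}\label{lower}
\Sigma_R\geq\ell^{-2k}|\mathcal{M}|^2(\ell k)^{-R}.
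\end{equation}

On the other hand, suppose that $\beta(t)>0$, so that $t\equiv-m$ for some $m\in\mathcal{M}$. The series $FE^{-m}$ has at most $Y$ non-zero terms of degree at most $X$. By \eqref{NR}, at most $Y$ classes $n$ modulo $\ell^k$ satisfy $\nu^F_{\ell^k}(n,t)\leq N_R$. Hence
\begin{equation*}
\Sigma_R\leq\ell^{-2k}\,Y\sum_t\beta(t)^2\leq\ell^{-2k}\,\ell^{18}\,Y|\mathcal{M}|.
\end{equation*}
Together with \eqref{lower}, this gives $|\mathcal{M}|\leq\ell^{18}(\ell k)^{1+30\log k}\,Y$. The theorem follows, as $k\leq\log X/\log2$.
\end{proof}

\begin{cor}\label{parity}
Fix $0<\varepsilon<1$. As $X\to\infty$, for all but at most $X^{1-\varepsilon+o(1)}$ integers $1\leq m\leq X$, the number $p_m(n)$ is odd for at least $X^{1-\varepsilon}$ integers $n\leq X$ and even for at least $X^{1-\varepsilon}$ integers $n\leq X$. In particular, this holds for almost all primes $m\leq X$.
\end{cor}

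\begin{proof}
Apply Theorem \ref{arith} with $\ell=2$ and $Y=2X^{1-\varepsilon}+1$, first to $F=1$ and then to $F=1-q$. If $n\geq1$ and $p_m(n)-p_m(n-1)$ is odd, then one of the two values is even, and each even value arises in this way at most twice.
\end{proof}

\section{Concluding Remarks}

Our results have three limitations. First, Corollary \ref{rrank} reaches the $r$-rank in only one residue class modulo $2r-1$. The other classes involve $f_j(q^m)$ with fractional $j$, which the $m$-quotient does not supply. A version of Proposition \ref{key} at fractional levels might give a short proof of the full theorem of \cite{cjz} and extend it to every $r$.

Second, Theorem \ref{main} compares the $a$th and $b$th residual cranks when $a\mid b$: take $m=b/a$, replace $q$ by $q^a$ and multiply by $(q^a;q^a)_\infty/(q)_\infty$. It does not address Xiong's question \cite{xiong} of comparing $ah(q^a)$ with $bh(q^b)$ for distinct primes $a$ and $b$.

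Finally, the exceptional set in Theorem \ref{arith} depends on $X$ and may contain any given $m$. We therefore obtain nothing for a fixed $m$, and in particular no improvement of \cite{wang} for the ordinary partition function. Nor does the method show that the two parities in Corollary \ref{parity} are equally frequent, even on average over odd $m$.

\end{document}
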